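\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}

\newtheorem{conjecture}{Conjecture}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\J}{\mathcal J_k}
\newcommand{\Res}{\operatorname{Res}}

\begin{document}

\title{Long Dirichlet polynomials and moments near the critical line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bettin and Conrey conjectured an asymptotic formula for the mean square of the Dirichlet series of $\zeta(s)^k$ truncated at $T^\alpha$, and derived it from a moments conjecture with shifts as large as $T^{k/2+\eps}$. We prove unconditionally that their formula is equivalent to the predicted asymptotic for the $2k$-th moment of $\zeta$ on the lines $\Re(s)=\frac12+\frac a{2\log T}$, with $a$ fixed and with no rate of convergence. It is also equivalent to an averaged form of the conjecture of Keating, Rodgers, Roditty-Gershon and Rudnick on divisor sums in short intervals and, on the Riemann hypothesis, to that conjecture itself.
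\end{abstract}

\maketitle

\section{Introduction}

\subsection{Long Dirichlet polynomials}
Keating and Snaith~\cite{KS} predicted that, for $k\in\N$ and $T\to\infty$,
\begin{equation}\label{KS}
\frac1T\int_0^T|\zeta(\tfrac12+it)|^{2k}\,dt\sim g_ka_k(\log T)^{k^2}.
\end{equation}
Here $g_k=G(1+k)^2/G(1+2k)$, with $G$ the Barnes function, and
$$a_k=\prod_p\Big(1-\frac1p\Big)^{k^2}\sum_{j\ge0}\frac{d_k(p^j)^2}{p^j}.$$
Only the cases $k=1,2$ are known. Bettin and Conrey~\cite{BC} asked how the constant $g_k$ builds up as more terms of the Dirichlet series of $\zeta^k$ are included. Put
\begin{gather*}
S(t,N):=\sum_{n\le N}\frac{d_k(n)}{n^{1/2+it}}-\Res_{w=1}\frac{\zeta(w)^kN^{w-\frac12-it}}{w-\frac12-it},\\
\mathcal I_k(T,N):=\frac1T\int_0^T|S(t,N)|^2\,dt,\qquad
\mathcal M_k(\alpha):=\lim_{T\to\infty}\frac{\mathcal I_k(T,T^\alpha)}{a_k(\log T)^{k^2}}.
\end{gather*}
The expected answer involves the function
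$$\gamma_k(x):=\frac1{k!\,G(1+k)^2}\int_{[0,1]^k}\delta(w_1+\dots+w_k-x)\prod_{i<j}(w_i-w_j)^2\,dw_1\cdots dw_k$$
of~\cite{KRRR}. It is a piecewise polynomial, supported on $[0,k]$ and symmetric about $k/2$. It equals $x^{k^2-1}/(k^2-1)!$ on $[0,1]$, and for $k\ge3$ it is of class $C^2$. We write
$$\mathcal P_k(\alpha):=\int_0^\alpha\gamma_k(x)\,dx,\qquad \Phi_k(z):=\int_0^k\gamma_k(x)e^{-zx}\,dx,$$
so that $\Phi_k(0)=g_k$. By~\cite[Corollary~2]{BC}, the following is the same statement as~\cite[Conjecture~1]{BC}.

\begin{conjecture}[Bettin--Conrey]\label{c1}
For all $\alpha>0$ one has $\mathcal M_k(\alpha)=\mathcal P_k(\alpha)$.
\end{conjecture}

The range $\alpha\le1$ follows from the mean value theorem of~\cite{MV}, and the cases $k\le2$ are settled in~\cite{BC}. We therefore take $k\ge3$ in all our results. The range $1<\alpha<2$ was first considered by Conrey and Gonek~\cite{CG}, and Hamieh and Ng~\cite{HN} treated a smoothed version of it under an additive divisor conjecture.

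The main theorem of~\cite{BC} derives Conjecture~\ref{c1} from a form of the shifted moments conjecture of~\cite{CFKRS}. After rewriting its main term (see Section~\ref{mt}), the hypothesis is that
\begin{multline}\label{SM}
\frac1{a_kT(\log T)^{k^2}}\int_0^T\zeta(\tfrac12+it+u-v)^k\zeta(\tfrac12-it+v)^k\,dt\\
=\Phi_k(u\log T)+O\big((\log T)^{-1+\eps}(1+\min(|u|,1)\log T)^{1-k^2/2}\big)
\end{multline}
uniformly for $|\Re u|,|\Re v|\le3/\log T$ and $|\Im u|,|\Im v|\ll Y$, where $Y=T^{k/2+\eps}$. Shifts of polynomial size are also assumed in the recent analogue for $(\zeta'/\zeta)^k$ in~\cite{BCIS}.

This much uniformity is in fact too much: \eqref{SM} is false for $Y=T^A$ whenever $A>1$. Indeed, take $u=0$ and average over $v\in i[-Y,0]$. The mean of $|\zeta(\frac12+it)|^{2k}$ over $[0,Y]$ comes out as $(g_ka_k+o(1))(\log T)^{k^2}$, while the case $u=v=0$ at height $Y$ makes it $A^{k^2}$ times as large.

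Our main result is that one can take $Y=0$ and discard the error term, and that the resulting hypothesis is also necessary. For $z\in\C$ let
$$\J(T,z):=\frac1{a_kT(\log T)^{k^2}}\int_0^T\zeta\Big(\frac12+\frac z{2\log T}+it\Big)^k\zeta\Big(\frac12+\frac z{2\log T}-it\Big)^k\,dt.$$
For real $z$ this is just the normalised $2k$-th moment of $|\zeta|$ on a vertical line.

\begin{theorem}\label{t1}
Let $k\ge3$. The following are equivalent.
\begin{enumerate}
\item[(a)] $\J(T,a)\to\Phi_k(a)$ for each $a$ in some set of positive reals with a finite limit point.
\item[(b)] $\J(T,z)\to\Phi_k(z)$ locally uniformly on $\C$.
\item[(c)] Conjecture~\ref{c1} holds, and the limit defining $\mathcal M_k(\alpha)$ is locally uniform in $\alpha>0$.
\item[(d)] For some $\beta>k/2$, one has $\mathcal M_k(\alpha)=\mathcal P_k(\alpha)$ for all $0<\alpha<\beta$.
\end{enumerate}
\end{theorem}

Notice that (b) contains~\eqref{KS}. For restricted ranges of $\alpha$ less is needed: an approximation to the moments far enough to the right handles short polynomials, and~\eqref{KS} alone handles the longest ones.

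\begin{theorem}\label{t2}
Let $k\ge3$.
\begin{enumerate}
\item[(i)] Let $\beta>0$, and suppose that $\limsup_{T\to\infty}|\J(T,n)-\Phi_k(n)|\ll e^{-\beta n}$ for $n\in\N$. Then $\mathcal M_k(\alpha)=\mathcal P_k(\alpha)$ for $0<\alpha<\beta$. If $\beta>k/2$, then Conjecture~\ref{c1} and~\eqref{KS} hold.
\item[(ii)] For each single $\alpha>k-1$, the formula $\mathcal M_k(\alpha)=\mathcal P_k(\alpha)$ is equivalent to~\eqref{KS}.
\end{enumerate}
\end{theorem}

\subsection{Short intervals and arithmetic progressions}
For $x>0$ let
$$\Delta(x):=\sum_{n\le x}d_k(n)-\Res_{w=1}\frac{\zeta(w)^kx^w}w.$$
We normalise the variance of $d_k$ in short intervals by setting
$$\mathcal C_k(T,\alpha):=\frac1{a_k(\log T)^{k^2-1}}\cdot\frac1{HX}\int_X^{2X}|\Delta(x+H)-\Delta(x)|^2\,dx,\qquad X=T^\alpha,\quad H=\frac XT.$$
Keating, Rodgers, Roditty-Gershon and Rudnick~\cite{KRRR} were led by function fields to the following conjecture, which we state as in~\cite{BC}.

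\begin{conjecture}\label{c2}
For all $\alpha>0$ one has $\mathcal C_k(T,\alpha)\to\gamma_k(\alpha)$ as $T\to\infty$.
\end{conjecture}

Lester~\cite{Les} obtained the range $k-1<\alpha<k$, assuming the Lindel\"of hypothesis when $k\ge4$. In~\cite[Theorem~2]{BC} the whole conjecture is deduced from~\eqref{SM} with $Y=(\log T)^\eta$. We show that Conjectures~\ref{c1} and~\ref{c2} are essentially the same statement. To compare them pointwise we use the condition that, for some $\eps>0$ and every $B>0$,
\begin{equation}\label{decay}
\J(T,iy)\ll_B(1+|y|)^{-1-\eps},\qquad -B\log T\le y\le B\log T.
\end{equation}

\begin{theorem}\label{t3}
Let $k\ge3$.
\begin{enumerate}
\item[(i)] Conjecture~\ref{c1} implies that $\int_0^\alpha\mathcal C_k(T,x)\,dx\to\mathcal P_k(\alpha)$ for all $\alpha>0$. Conversely, if this holds for all $0<\alpha<\beta$ with some $\beta>k/2$, then Conjecture~\ref{c1} holds.
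\item[(ii)] Assume~\eqref{decay}, which is true on the Riemann hypothesis. Then Conjectures~\ref{c1} and~\ref{c2} are equivalent.
\end{enumerate}
\end{theorem}

By (i), Conjecture~\ref{c2} in its locally uniform form implies~\eqref{KS}. Also, \eqref{SM} with $Y=(\log T)^\eta$ gives both~\eqref{decay} and statement (a), so (ii) contains~\cite[Theorem~2]{BC} for $k\ge3$.

\medskip

For a prime $q$ with principal character $\chi_0$, the corresponding variance is
$$\mathcal W_k(X;q):=\frac1X\sum_{b=1}^{q-1}\bigg|\sum_{\substack{n\le X\\ n\equiv b\ (q)}}d_k(n)-\frac1{\varphi(q)}\Res_{w=1}\frac{L(w,\chi_0)^kX^w}w\bigg|^2.$$

\begin{conjecture}[\cite{KRRR,BC}]\label{c3}
For all $\alpha>0$ one has $\mathcal W_k(X;q)=a_k(\gamma_k(\alpha)+o(1))(\log q)^{k^2-1}$ as $q\to\infty$ through the primes with $X\asymp q^\alpha$.
\end{conjecture}

Rodgers and Soundararajan~\cite{RS} proved a version averaged over $q$ in a restricted range. In~\cite[Theorem~3]{BC} the conjecture is derived from an analogue of~\eqref{SM} with shifts up to $q^{k+\eps}$. On the generalised Riemann hypothesis (GRH) we again have a necessary and sufficient condition.

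\begin{theorem}\label{t4}
Let $k\ge3$, assume GRH, and write $\sigma=\frac12+\frac a{2\log q}$. Conjecture~\ref{c3} holds if and only if
\begin{equation}\label{qmom}
\frac1{2\pi}\int_\R\bigg(\frac1{\varphi(q)}\sum_{\chi\ne\chi_0}|L(\sigma+it,\chi)|^{2k}\bigg)\frac{dt}{\sigma^2+t^2}\sim a_k\Phi_k(a)(\log q)^{k^2}
\end{equation}
for each $a$ in some set of positive reals with a limit point in $(0,\infty)$. For~\eqref{qmom} it suffices that the average in brackets has this asymptotic for every fixed $t$.
\end{theorem}

The model for these results is the equivalence, on the Riemann hypothesis, between pair correlation, the variance of primes in short intervals and the mean square of $\zeta'/\zeta$ near the critical line~\cite{GM,GGM}. As there, the arguments rest on positivity. We attach to $\zeta^k$ a positive measure whose distribution function is essentially $\mathcal I_k$ and whose Laplace transform is essentially $\J$. This replaces the use of Perron's formula in~\cite{BC}, which is the source of the large shifts. For the sharp truncation we use an exact formula for a mean square against the Cauchy density; see~\cite{Lub,Web} for such formulas for finite Dirichlet polynomials.

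We stress that Conjecture~\ref{c1} itself remains open for $k\ge3$ and $\alpha>1$. We have not been able to decide whether~\eqref{KS} alone implies it for $1<\alpha\le k-1$, or whether~\eqref{decay} can be removed from Theorem~\ref{t3}(ii).

\section{The proofs of the theorems}

Throughout, $k\ge3$ is fixed, and implied constants may depend on $k$ and on other fixed quantities. We write
$$L=\log T,\qquad \A=a_kL^{k^2},\qquad s=\tfrac12+it,\qquad f(t)=\zeta(s)^k.$$
Our conventions for the Fourier and Mellin transforms are
$$\hat\psi(v)=\frac1{2\pi}\int_\R\psi(u)e^{iuv}\,du,\qquad \tilde F(w)=\int_0^\infty F(x)x^{-w-1}\,dx.$$
Thus Plancherel's formula reads $\int_0^\infty|F(x)|^2x^{-2\sigma-1}dx=\frac1{2\pi}\int_\R|\tilde F(\sigma+it)|^2dt$. Notice also that $S(t,N)=\int_{(0,N]}x^{-s}\,d\Delta(x)$.

For $U\ge2$ let
$$W_U(x):=\Delta(x+x/U)-\Delta(x),\qquad \omega_U(w):=\frac{(1+1/U)^w-1}w=\int_0^{\log(1+1/U)}e^{wr}\,dr.$$
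For $0\le\Re w\le1$ we have
\begin{equation}\label{omega}
\omega_U(w)\ll(U+|w|)^{-1},\qquad\omega_U'(w)\ll U^{-1}(U+|w|)^{-1}.
\end{equation}
Let $\rho_T$ be the measure $\mathcal C_k(T,\alpha)\,d\alpha$ on $\R$. Substituting $x=\lambda X$ in the definition of $\mathcal C_k$ gives, for measurable $\phi\ge0$,
\begin{equation}\label{rho}
\int\phi\,d\rho_T=\frac1\A\int_1^2\lambda T\int_0^\infty\phi\Big(\frac{\log(x/\lambda)}L\Big)W_{\lambda T}(x)^2\,\frac{dx}{x^2}\,d\lambda.
\end{equation}
On $(0,2]$ we have $W_U(x)\ll x(1+|\log x|)^{k-1}/U$, except on a set of measure $O(1/U)$ near the integers, where $W_U\ll1$. Hence
\begin{equation}\label{small}
U\int_0^2W_U(x)^2\,\frac{dx}{x^2}\ll1.
\end{equation}

We begin by showing that each of our hypotheses implies the bound
\begin{equation}\label{B}
M(T):=\int_0^T|f(t)|^2\,dt\ll TL^{k^2}.
\end{equation}

\begin{lemma}\label{l1}
The bound~\eqref{B} holds if, for large $T$, any one of the following does:
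\begin{enumerate}
\item[(i)] $\J(T,a)\ll1$ for some $a>0$;
\item[(ii)] $\mathcal I_k(T,T^b)\ll L^{k^2}$ for some $b>k/2$;
\item[(iii)] $\rho_T([0,b])\ll1$ for some $b>k/2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $T/4\le t\le T/2$. In case (i) put $\delta=a/(2L)$. By Cauchy's formula,
$$f(t)^2=\frac1{2\pi i}\bigg(\int_{(\delta)}-\int_{(-\delta)}\bigg)\zeta(s+z)^{2k}e^{z^2/\delta^2}\,\frac{dz}z.$$
The part with $|\Im z|>1$ is $O(1)$. Applying the functional equation on the left-hand line, we get
$$|f(t)|^2\ll1+\frac1\delta\int_{-1}^1|\zeta(s+\delta+iv)|^{2k}e^{-v^2/\delta^2}\,dv.$$
So $M(T/2)-M(T/4)\ll TL^{k^2}$, and~\eqref{B} follows by dyadic summation.

For the other two cases, define for real $\psi\in C_c^\infty(\R)$
$$S_\psi(t):=\int_0^\infty\psi\Big(\frac{\log x}L\Big)x^{-s}\,d\Delta(x).$$
We apply Mellin inversion and move the contour past the pole of $\zeta$, whose residue cancels the continuous part of $d\Delta$. This gives, for any $c<\frac12$,
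\begin{equation}\label{Spsi}
S_\psi(t)=\frac1{2\pi i}\int_{(c)}\zeta(s+z)^k\bigg(-\frac1z\int_\R\psi'(u)T^{zu}\,du\bigg)dz=\int_\R f(t+v/L)\hat\psi(v)\,dv,
\end{equation}
the last expression being the case $c=0$.

Suppose for a moment that $\psi=1$ on $[-4k,4k]$. Take $c=\frac14$ and split the inner integral according to the sign of $u$. Move the part with $u>4k$ to $c=-\frac14$, collecting the residue $f(t)$ at $z=0$. On the two lines the respective inner integrals are $O_A(T^{-k}|z|^{-A})$, while $\zeta(s+z)^k\ll(T+|z|)^k$. Hence $S_\psi(t)=f(t)+O(1)$ for such $\psi$.

Since $b>k/2$, we can now fix $\psi$ with compact support in $(-\infty,b)$ such that $\psi+\psi^*=1$ on $[-4k,4k]$, where $\psi^*(u)=\psi(k-u)$. Then $f=S_\psi+S_{\psi^*}+O(1)$. The functional equation reads $f(t)=e^{-2ik\vartheta(t)}\overline{f(t)}$, with $\vartheta$ real and $2\vartheta'(t)=L+O(1)$ for $t\asymp T$. Thus, for all real $v$,
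$$e^{-2ik\vartheta(t+v/L)}=e^{-2ik\vartheta(t)}e^{-ikv}+O(|v|/L).$$
As $\widehat{\psi^*}(v)=e^{ikv}\overline{\hat\psi(v)}$, we find from~\eqref{Spsi} that
$$S_{\psi^*}(t)=e^{-2ik\vartheta(t)}\overline{S_\psi(t)}+O(E(t)/L),\qquad E(t):=\int_\R|f(t+v/L)\,v\,\hat\psi(v)|\,dv.$$
Therefore $f(t)\ll|S_\psi(t)|+E(t)/L+1$. The range $|v|>T/4$ is negligible in $E(t)$, so $\int_{T/4}^{T/2}E^2\ll M(T)+1$.

In case (ii) we use $S_\psi(t)=\int S(t+v/L,T^b)\hat\psi(v)\,dv$. Again $|v|>T/4$ is negligible, and we obtain $\int_{T/4}^{T/2}|S_\psi|^2\ll TL^{k^2}$.

In case (iii), by~\eqref{rho} and~\eqref{small} there is $U\in[T,2T]$ with $U\int_0^{T^b}W_U^2\,x^{-2}dx\ll L^{k^2}$. By Fubini's theorem and~\eqref{Spsi}, the Mellin transform of $\psi(\frac{\log x}L)W_U(x)$ at $s$ is
\begin{align*}
\int_0^{\log(1+1/U)}e^{sr}S_{\psi(\cdot-r/L)}(t)\,dr&=\int_\R f(t+v/L)\,\omega_U(s+iv/L)\hat\psi(v)\,dv\\
&=\omega_U(s)S_\psi(t)+O\big(E(t)/U^2\big).
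\end{align*}
Since $|\omega_U(s)|\gg1/U$, Plancherel's formula gives $\int_{T/4}^{T/2}|S_\psi|^2\ll TL^{k^2}+M(T)/T^2$.

In both cases, then, $M(T/2)-M(T/4)\ll TL^{k^2}+M(T)/L^2$. With $r_j=M(2^j)/(2^jj^{k^2})$ this says that, for some $C$ and all large $j$,
$$r_j\le\tfrac12r_{j-1}+C+Cj^{-2}r_{j+1}.$$
If $r_j$ were unbounded, there would be arbitrarily large $j$ with $r_j\ge\max(r_{j-1},4C)$. For such a $j$ we get $r_{j+1}\ge j^2r_j/(4C)$, so $j+1$ has the same property. By induction $r_j$ would grow faster than exponentially, contradicting $f(t)\ll(1+|t|)^k$.
\end{proof}

Next we collect some consequences of~\eqref{B}.

\begin{lemma}\label{l2}
Assume~\eqref{B}.
\begin{enumerate}
\item[(i)] Uniformly for $U\ge2$ and $\frac14\le\sigma\le\frac34$,
$$\int_0^U|\zeta(\sigma+it)|^{2k}\,dt\ll U^{1+k\max(0,1-2\sigma)}(\log U)^{k^2}.$$
In particular, on any compact subset of $\C$ the functions $\J(T,\cdot)$ are bounded and equicontinuous for $T$ large.
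\item[(ii)] For fixed real $a$ we have $\J(T,-a)=e^{ka}\J(T,a)+o(1)$.
\item[(iii)] For $\frac12-\frac1{2k}<\Re w=\sigma<1$ we have $\int_0^\infty\Delta(x)^2x^{-2\sigma-1}dx<\infty$ and $\tilde\Delta(w)=\zeta(w)^k/w$, the integral converging absolutely.
\item[(iv)] For $x\ge2$ we have $\Delta(x)^2\ll x(\log x)^{k^2-1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The $L^2$-norm of $\zeta(w)^k\big(\frac{w-1}{w+1}\big)^ke^{(w/U)^2}$ on the line $\Re w=\sigma$ is log-convex for $\frac12\le\sigma\le2$ (see~\cite{HIP}). Its square is $O(U(\log U)^{k^2})$ at both ends. This proves the bound for $\sigma\ge\frac12$, and the functional equation gives the rest. Boundedness of $\J$ follows by Cauchy--Schwarz, and equicontinuity from holomorphy.

(ii) For $T/L\le t\le T$, the functional equation shows that the two integrands have ratio $e^{ka}+o(1)$. By (i), the range $t\le T/L$ contributes $O(1/L)$ to either side.

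(iii) By~\cite[Theorem~12.5]{Tit}, the first integral is finite for $\sigma_0<\sigma<1$ as soon as $\zeta(w)^k/w$ is square integrable on $\Re w=\sigma_0\in(0,1)$. So its finiteness follows from (i), and absolute convergence follows by Cauchy--Schwarz. For $\Re w>1$, the integral $\int_1^\infty\Delta(x)x^{-w-1}dx$ is $\zeta(w)^k/w$ minus a rational function. For $\Re w<1$ that rational function equals $\int_0^1\Delta(x)x^{-w-1}dx$. The formula for $\tilde\Delta$ follows by analytic continuation.

(iv) H\"older's inequality between~\eqref{B} and the second moment of $\zeta$ gives $\int_0^U|f|\ll U(\log U)^{k(k-1)/2}$. With $\eta=1/x$, Mellin inversion yields
$$\Delta(x)+O(x^\eps)=\frac1\eta\int_0^\eta\Delta(xe^r)\,dr=\frac1{2\pi}\int_\R f(t)\frac{x^s}s\,\frac{e^{\eta s}-1}{\eta s}\,dt\ll x^{1/2}(\log x)^{k(k-1)/2+1}.$$
Finally, $k(k-1)+2\le k^2-1$ because $k\ge3$.
\end{proof}

We can now introduce the measure on which the argument is based. Let
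$$R_T(x):=\int_{(0,x]}\Big(\frac yx\Big)^{T-\frac12}d\Delta(y)=\Delta(x)-(T-\tfrac12)\int_0^1\Delta(xu)u^{T-\frac32}\,du,$$
and define a positive measure $\mu_T$ on $\R$ by
$$\int\phi\,d\mu_T:=\frac{2T}\A\int_0^\infty\phi\Big(\frac{\log x}L\Big)R_T(x)^2\,\frac{dx}{x^2}.$$

\begin{proposition}\label{p1}
Assume~\eqref{B}, and let $2\le N\le N'$ with $\log N'\ll L$. Then
\begin{align}
\frac1{\pi\A}\int_\R|S(Tv,N)|^2\frac{dv}{1+v^2}&=\mu_T\big((-\infty,\tfrac{\log N}L]\big)+O(1/L),\label{id1}\\
\frac1{\A}\int_\R|S(Tv,N')-S(Tv,N)|^2\frac{dv}{1+v^2}&\ll\mu_T\big([\tfrac{\log N}L,\tfrac{\log N'}L]\big)+1/L.\label{id2}
\end{align}
\end{proposition}
\begin{proof}
Let $R_{T,N}(x)=\int_{(0,\min(x,N)]}(y/x)^{T-1/2}d\Delta(y)$. This equals $R_T(x)$ for $x\le N$ and $R_T(N)(N/x)^{T-1/2}$ for $x>N$. By Fubini's theorem its Mellin transform at $s$ is $S(t,N)/(T+it)$. Plancherel's formula therefore gives the exact identity
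$$\frac1\pi\int_\R|S(Tv,N)|^2\frac{dv}{1+v^2}=2T\int_0^NR_T(x)^2\,\frac{dx}{x^2}+\frac{R_T(N)^2}N,$$
where the last term comes from $x>N$. Since $|R_T(N)|\le2\sup_{y\le N}|\Delta(y)|$, this term is $O(L^{k^2-1})$ by Lemma~\ref{l2}(iv), and~\eqref{id1} follows. For~\eqref{id2}, argue in the same way with $R_{T,N'}-R_{T,N}$. It differs from $R_T\mathbf 1_{(N,N']}$ only by two such tails.
\end{proof}

\begin{proposition}\label{p2}
Assume~\eqref{B}, and let $m_T$ denote either $\mu_T$ or $\rho_T$. There is a real $\kappa\in L^1(0,\infty)$, with $\int\kappa=1$ and $\int_0^\infty\kappa(v)v^{i\tau}dv\ne0$ for all $\tau\in\R$, such that for every fixed $a\in\R$
\begin{equation}\label{lap}
\int e^{-a\alpha}\,dm_T(\alpha)=\int_0^\infty\J(vT,a)\kappa(v)\,dv+o(1).
\end{equation}
Here $\J(U,a)$ is read as $0$ when $U$ is below a suitable constant depending on $a$.
\end{proposition}
\begin{proof}
Let $\sigma=\frac12+\frac a{2L}$. By Lemma~\ref{l2}(iii), on $\Re w=\sigma$ we have
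$$\tilde R_T(w)=\frac{\zeta(w)^k}{w+T-\frac12},\qquad \tilde W_U(w)=\zeta(w)^k\omega_U(w).$$
By Plancherel's formula and~\eqref{rho}, the left side of~\eqref{lap} is $\A^{-1}\int_\R|\zeta(\sigma+iTv)|^{2k}K_T(v)\,dv$, where in the two cases $K_T(v)$ is
$$\frac1{\pi\big((1+\frac a{2TL})^2+v^2\big)},\qquad\frac1{2\pi}\int_1^2\lambda^{1+a/L}\,|T\omega_{\lambda T}(\sigma+iTv)|^2\,d\lambda.$$
In both cases $K_T(v)\ll(1+v^2)^{-1}$. Moreover $K_T\to K$ locally uniformly, where $K(v)$ is respectively
$$\frac1{\pi(1+v^2)},\qquad\frac1{\pi v^2}\int_1^2\lambda\big(1-\cos(v/\lambda)\big)\,d\lambda.$$
Both limits are smooth and even. They satisfy $K'(v)\ll(1+|v|)^{-3}$, in the second case because $\int_1^2\sin(v/\lambda)\,d\lambda\ll1/|v|$.

Put $F_T(v)=\A^{-1}\int_0^v|\zeta(\sigma+iTu)|^{2k}du$. Lemma~\ref{l2}(i) gives $F_T(v)\ll(1+v)^{3/2}$ for all $v\ge0$ when $T$ is large. By equicontinuity we also have, locally uniformly in $v>0$,
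\begin{equation}\label{FT}
F_T(v)=v\Big(\frac{\log vT}L\Big)^{k^2}\J\Big(vT,\frac{a\log vT}L\Big)=v\J(vT,a)+o(1).
\end{equation}
We may thus replace $K_T$ by $K$ and integrate by parts. Dominated convergence gives~\eqref{lap} with $\kappa(v)=-2vK'(v)$.

Finally, $\int_0^\infty\kappa(v)v^{i\tau}dv=2(1+i\tau)\int_0^\infty K(v)v^{i\tau}dv$. By the classical Mellin transforms of $(1+v^2)^{-1}$ and $1-\cos v$, this equals respectively
$$\frac{1+i\tau}{\cosh(\pi\tau/2)},\qquad\frac{2^{1+i\tau}-1}{\Gamma(2-i\tau)\cosh(\pi\tau/2)}.$$
Neither function vanishes, and both equal $1$ at $\tau=0$.
\end{proof}

By~\eqref{lap}, all exponential moments of $m_T$ stay bounded. So every sequence $T\to\infty$ has a subsequence along which $m_T$ converges weakly, together with its Laplace transform. We call the measures obtained in this way the \emph{limits} of $m_T$.

\begin{corollary}\label{cor}
Assume~\eqref{B}. Every limit $m$ of $m_T$ is supported on $[0,k]$ and symmetric about $k/2$. For $a,c\in\R$, one has $\J(T,a)\to c$ if and only if $\int e^{-a\alpha}dm(\alpha)=c$ for every limit $m$.
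\end{corollary}
\begin{proof}
By~\eqref{lap} and Lemma~\ref{l2}(ii), $\int e^{a\alpha}dm=\int e^{a(k-\alpha)}dm$ for all real $a$. This is the symmetry. By Lemma~\ref{l2}(i), $\int e^{-a\alpha}dm$ is bounded uniformly for $a\ge0$. Hence $m$ is supported on $[0,\infty)$, and so on $[0,k]$.

The ``only if'' part is immediate from~\eqref{lap}. For the converse we use the Wiener--Pitt theorem~\cite[Ch.~II]{Kor}: if $\phi$ is bounded and slowly decreasing on $\R$, if $h\in L^1(\R)$ has integral $1$ and nowhere vanishing Fourier transform, and if $h*\phi\to c$ at $+\infty$, then $\phi\to c$ at $+\infty$. We apply it to the bounded function $\phi(y)=\J(e^y,a)$, with $h(y)=e^{-y}\kappa(e^{-y})$. Since $F_T$ is increasing, \eqref{FT} gives $v\J(vT,a)\ge\J(T,a)-o(1)$ uniformly for $1\le v\le2$. So $\phi$ is slowly decreasing, as required.
\end{proof}

It remains to pass between the Cauchy weight and the interval $[0,T]$.

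\begin{proposition}\label{p3}
Assume~\eqref{B}, and let $\alpha>0$ and $c\ge0$.
\begin{enumerate}
\item[(i)] If every limit $\mu$ of $\mu_T$ has $\mu([0,\alpha))=\mu([0,\alpha])=c$, then $\mathcal I_k(T,N)/\A\to c$ whenever $\log N/L\to\alpha$.
\item[(ii)] If $\mathcal M_k(\alpha)=c$, then every limit $\mu$ with $\mu(\{\alpha\})=0$ has $\mu([0,\alpha])=c$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\nu_T$ be the measure $\A^{-1}|S(Tv,N)|^2dv$ on $[0,\infty)$. Note that $|S(t,N)|$ is even in $t$.

(i) For fixed $\lambda>0$, we apply~\eqref{id1} with $\lambda T$ in place of $T$ and get
$$\int_0^\infty\frac{d\nu_T(v)}{\lambda^2+v^2}\to\frac{\pi c}{2\lambda}=\int_0^\infty\frac{c\,dv}{\lambda^2+v^2}.$$
The closed span of the functions $(1+v^2)/(\lambda^2+v^2)$ in $C[0,\infty]$ contains $1$ and $(\lambda^2+v^2)^{-1}$ for $\lambda\ne1$. Differentiating in $\lambda^2$, we see that it contains all polynomials in $(4+v^2)^{-1}$, so it is the whole space. Hence $d\nu_T/(1+v^2)\to c\,dv/(1+v^2)$ weakly. In particular $\mathcal I_k(T,N)/\A=\nu_T([0,1])\to c$.

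(ii) Take $N=T^\alpha$ and let $T$ run through a sequence along which $\mu_T\to\mu$. For fixed $v>0$, \eqref{id2} and $\mu(\{\alpha\})=0$ give
$$\int_0^{vT}|S(t,N)-S(t,(vT)^\alpha)|^2\,dt=o(T\A).$$
Thus $\nu_T([0,v])\to cv$. Using~\eqref{id1} with $vT$ in place of $T$, we also have $\nu_T([0,v])\ll v^{3/2}$ uniformly for $v\ge1$. It follows that the left side of~\eqref{id1} tends to $c$. Its right side tends to $\mu([0,\alpha])$.
\end{proof}

\subsection{Proof of Theorem~\ref{t1}}
The implications (b)$\Rightarrow$(a) and (c)$\Rightarrow$(d) are trivial.

Assume (a). Then~\eqref{B} holds by Lemma~\ref{l1}(i). By Corollary~\ref{cor}, the Laplace transform of any limit $\mu$ is entire and agrees with $\Phi_k$ on a set with a finite limit point. Hence $d\mu=\gamma_k(\alpha)\,d\alpha$, and Proposition~\ref{p3}(i) gives (c).

Assume (d). Then~\eqref{B} holds by Lemma~\ref{l1}(ii). By Proposition~\ref{p3}(ii), any limit $\mu$ has $\mu([0,\alpha])=\mathcal P_k(\alpha)$ for all but countably many $\alpha\in(0,\beta)$. So $d\mu=\gamma_k(\alpha)\,d\alpha$ on $[0,\beta)$. Both measures are symmetric about $k/2<\beta$, and so they coincide. By Corollary~\ref{cor}, $\J(T,a)\to\Phi_k(a)$ for all real $a$. Vitali's theorem and Lemma~\ref{l2}(i) then give (b). \qed

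\subsection{Proof of Theorem~\ref{t2}}
(i) The case $n=1$ of the hypothesis gives~\eqref{B}. Let $\mu$ be a limit of $\mu_T$ and put $d\nu=d\mu-\gamma_k(\alpha)\,d\alpha$. By~\eqref{lap}, $\int e^{-n\alpha}d\nu\ll e^{-\beta n}$ for $n\in\N$. We now use a device of Phragm\'en~\cite{Phr}. For $b<\beta$ and $n\to\infty$,
$$\int\big(1-\exp(-e^{n(b-\alpha)})\big)\,d\nu(\alpha)=\sum_{j\ge1}\frac{(-1)^{j-1}}{j!}e^{jnb}\int e^{-jn\alpha}\,d\nu(\alpha)\ll e^{n(b-\beta)}\to0.$$
If $\nu(\{b\})=0$, the left side tends to $\nu([0,b])$. Hence $\nu$ vanishes on $[0,\beta)$, and Proposition~\ref{p3}(i) applies for $\alpha<\beta$. The last assertion follows from Theorem~\ref{t1}.

(ii) As $k-1>k/2$, either statement implies~\eqref{B}. Conjecture~\ref{c1} is known on $(0,1)$. So, by Proposition~\ref{p3}(ii), every limit $\mu$ has density $\gamma_k$ on $[0,1)$, and by symmetry also on $(k-1,\infty)$. Thus $\mu(\{\alpha\})=0$ and
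$$\mu([0,\alpha])=\mathcal P_k(\alpha)+\mu(\R)-g_k.$$
By Proposition~\ref{p3}, $\mathcal M_k(\alpha)=\mathcal P_k(\alpha)$ if and only if every limit has total mass $g_k$. By Corollary~\ref{cor} with $a=0$, this is equivalent to~\eqref{KS}. \qed

\subsection{Proof of Theorem~\ref{t3}}
(i) If Conjecture~\ref{c1} holds, then Theorem~\ref{t1} and Corollary~\ref{cor} show that $\rho_T\to\gamma_k(\alpha)\,d\alpha$ weakly. This is the first claim.

For the converse, Lemma~\ref{l1}(iii) gives~\eqref{B}, and~\eqref{rho} and~\eqref{small} give $\rho_T((-\infty,0])\to0$. Hence every limit of $\rho_T$ has density $\gamma_k$ on $(-\infty,\beta)$, and by symmetry on all of $\R$. Corollary~\ref{cor} then gives statement (a) of Theorem~\ref{t1}.

(ii) On the Riemann hypothesis, Curran~\cite[Theorem~1.1]{Cur} (see also~\cite{NSW}) proved that, for $|h|\le T$,
$$\int_T^{2T}|f(t+\tfrac h2)f(t-\tfrac h2)|\,dt\ll TL^{k^2/2}\,|\zeta(1+1/L+ih)|^{k^2/2}.$$
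Summing dyadically, we obtain~\eqref{decay} with exponent $-k^2/2$.

From now on assume~\eqref{decay}; the case $y=0$ is~\eqref{B}. Let $g$ be a real Schwartz function with $\hat g$ compactly supported. For $X>0$ put
$$D(t):=\int_\R\hat g(h)X^{ih}f(t+h)\,dh.$$
We expand $|D|^2$ and write the two shifts as $c\pm y/(2\log V)$. As $V\to\infty$, this gives
\begin{multline*}
\frac1{a_kV(\log V)^{k^2-1}}\int_0^V|D(t)|^2\,dt=\iint\hat g\Big(c+\frac y{2\log V}\Big)\overline{\hat g\Big(c-\frac y{2\log V}\Big)}e^{iy\frac{\log X}{\log V}}\\
\times(1+o(1))\,\J\Big(V+c,\,iy\frac{\log(V+c)}{\log V}\Big)\,dy\,dc+o(1),
\end{multline*}
where $c\ll1$ and $y\ll\log V$. By~\eqref{decay} this is $O(1)$, uniformly in $X$. Suppose that Conjecture~\ref{c1} holds and $\log X/\log V\to\alpha$. Then, by Theorem~\ref{t1}(b) and dominated convergence, it tends to
$$\int|\hat g(c)|^2\,dc\int\Phi_k(iy)e^{iy\alpha}\,dy=\gamma_k(\alpha)\|g\|_2^2.$$

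By Lemma~\ref{l2}(iii), the Mellin transform of $g(\log\frac xX)W_U(x)$ at $s$ is
$$\int\hat g(h)X^{ih}f(t+h)\,\omega_U(s+ih)\,dh.$$
By~\eqref{omega} and~\eqref{B}, this differs from $\omega_U(s)D(t)$ by a function of $t$ whose $L^2$-norm is $O(U^{-3/2+\eps})$. Now $|U\omega_U(\frac12+iUv)|^2$ is $O((1+v^2)^{-1})$ and tends locally uniformly to $|e^{iv}-1|^2/v^2$, whose integral over $\R$ is $2\pi$. We apply Plancherel's formula and the mean values above with $V=vU$. It follows that
$$Q_g:=\frac U{a_k(\log U)^{k^2-1}}\int_0^\infty g\Big(\log\frac xX\Big)^2W_U(x)^2\,\frac{dx}{x^2}$$
is bounded uniformly in $X$ and in large $U$. Under Conjecture~\ref{c1} it also follows that $Q_g\to\gamma_k(\alpha)\|g\|_2^2$ as $U\to\infty$ with $\log X/\log U\to\alpha$.

Choosing $g$ without zeros on $[0,\log3]$, we deduce that for all $X>0$
\begin{equation}\label{up}
\int_X^{3X}W_U(x)^2\,dx\ll\frac{X^2}U(\log U)^{k^2-1}.
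\end{equation}
By~\eqref{up}, $Q_g$ is continuous in $g$ for the Schwartz topology, uniformly in $X$ and $U$. So its limit formula extends to all real $g\in C_c^\infty(\R)$, and then by positivity to sharp cut-offs. Thus, under Conjecture~\ref{c1} and for fixed $0<\lambda_1<\lambda_2$,
\begin{equation}\label{loc}
\int_{\lambda_1X}^{\lambda_2X}W_U(x)^2\,dx=(\gamma_k(\alpha)+o(1))\frac{a_k(\log U)^{k^2-1}}U\int_{\lambda_1X}^{\lambda_2X}x\,dx.
\end{equation}

We pass to intervals of constant length by the averaging method of Saffari and Vaughan~\cite{SV}. Let $X=T^\alpha$ and $H=X/T$. Fix $n\in\N$, and put $\eta=1/(nT)$, $X_j=X(1+j/n)$ and $U_j=X_j/H$. For $x\in[X_j,X_{j+1})$ with $0\le j<n$, let $y_1=x+H$ and $y_2=x+x/U_j$. Then $1\le y_2/y_1\le1+\eta$.

For $\theta\in[2\eta,3\eta]$ we can write $y_1(1+\theta)=y_2(1+\theta')$ with $\theta'\in[\eta/2,3\eta]$, and then
$$\Delta(y_2)-\Delta(y_1)=W_{1/\theta}(y_1)-W_{1/\theta'}(y_2).$$
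We square, average over $\theta$, and integrate over $x$. The maps $x\mapsto y_i$ take values in $[X,3X]$, have derivative at least $1$, and are at most two-to-one. So~\eqref{up} gives
$$\int_X^{2X}|\Delta(y_2)-\Delta(y_1)|^2\,dx\ll\frac1\eta\int_{\eta/2}^{3\eta}\int_X^{3X}W_{1/\theta}(x)^2\,dx\,d\theta\ll\frac{HX}n(\log nT)^{k^2-1},$$
with implied constants independent of $n$. Notice that $\Delta(y_2)-\Delta(x)=W_{U_j}(x)$.

Taking $n=1$ and using~\eqref{up} again, we see that $\mathcal C_k(T,\alpha)\ll1$ uniformly in $\alpha$. By dominated convergence and part (i), Conjecture~\ref{c2} therefore implies Conjecture~\ref{c1}. Conversely, under Conjecture~\ref{c1} we apply~\eqref{loc} on each $[X_j,X_{j+1})$ and get
$$\mathcal C_k(T,\alpha)^{1/2}=\gamma_k(\alpha)^{1/2}+O(n^{-1/2})+o(1).$$
Letting $T\to\infty$ and then $n\to\infty$ gives Conjecture~\ref{c2}. \qed

\subsection{Proof of Theorem~\ref{t4}}
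Let $\ell=\log q$ and $I_\chi(X)=\sum_{n\le X}d_k(n)\chi(n)$, and put
$$\mathcal D_q(\alpha):=\frac1{a_k\ell^{k^2-1}\varphi(q)}\sum_{\chi\ne\chi_0}q^{-\alpha}|I_\chi(q^\alpha)|^2.$$
By orthogonality, $\mathcal W_k(q^\alpha;q)=a_k\ell^{k^2-1}\mathcal D_q(\alpha)+o(1)$ for bounded $\alpha\ge0$. Indeed, on GRH the principal character contributes $O(q^{-1+\eps})$. By Plancherel's formula, the left side of~\eqref{qmom} equals $a_k\ell^{k^2}\int_0^\infty\mathcal D_q(\alpha)e^{-a\alpha}d\alpha$.

On GRH, Szab\'o's bound~\cite[Theorem~1]{Sza} gives, for $|t_1|,|t_2|\le q^{O(1)}$,
\begin{equation}\label{Sz}
\frac1{\varphi(q)}\sum_{\chi\ne\chi_0}|L(\tfrac12+it_1,\chi)L(\tfrac12+it_2,\chi)|^k\ll\frac{\ell^{k^2}}{(1+\ell|t_1-t_2|)^{k^2/2}}+(\ell\log\ell)^{k^2/2}.
\end{equation}
Using this for $|t|\le q$ and the Lindel\"of bound for $|t|>q$, we see that the average in brackets in~\eqref{qmom} is $O(\ell^{k^2}(1+|t|)^{1/2})$ when $\sigma=\frac12$. By the Poisson integral formula, the same bound holds for $\frac12<\sigma\le1$. The last claim of the theorem now follows by dominated convergence. Letting $a\to0^+$, we also get $\int_0^\infty\mathcal D_q\ll1$.

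By Vitali's theorem and the continuity theorem for Laplace transforms, the condition in the theorem is therefore equivalent to the vague convergence $\mathcal D_q(\alpha)\,d\alpha\to\gamma_k(\alpha)\,d\alpha$. To show that this is equivalent to Conjecture~\ref{c3}, it suffices to prove that for each $A>0$
\begin{equation}\label{equi}
\mathcal D_q(\alpha)\ll1,\qquad\mathcal D_q(\alpha)-\mathcal D_q(\alpha')\ll|\alpha-\alpha'|+o(1)\qquad(0\le\alpha,\alpha'\le A).
\end{equation}
With $V=q^{A+1}$, Perron's formula and GRH give
$$q^{-\alpha/2}I_\chi(q^\alpha)=\frac1{2\pi}\int_{-V}^VL(s,\chi)^kq^{i\alpha t}\,\frac{dt}s+O(1).$$
The error term changes $\mathcal D_q(\alpha)^{1/2}$ by $o(1)$. We expand the square of the integral and apply~\eqref{Sz}. The second term of~\eqref{Sz} contributes $O(\ell^{3-k^2/2+\eps})=o(1)$. For the first term put $y=\ell(t_1-t_2)$, and note that $\int|s|^{-1}|s+ih|^{-1}dt\ll1$ uniformly in $h\in\R$. Its contributions to the two quantities in~\eqref{equi} are then bounded by constant multiples of
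$$\int_\R\frac{dy}{(1+|y|)^{k^2/2}}\ll1\qquad\text{and}\qquad\int_\R\frac{|e^{iy\alpha}-e^{iy\alpha'}|}{(1+|y|)^{k^2/2}}\,dy\ll|\alpha-\alpha'|.$$
This proves~\eqref{equi} and the theorem. \qed

\section{The main term of the shifted moments}\label{mt}
In~\cite[Conjecture~2]{BC} the main term of~\eqref{SM} is given as a multiple contour integral. After rescaling its variables by $\log T$, it becomes the left side of the following identity with $z=u\log T$. The Hankel determinant appears in the work of Basor, Ge and Rubinstein~\cite{BGR}; we include the short verification.

\begin{proposition}
For $z\in\C$, with contours winding once around $0$ and $-z$,
\begin{multline*}
\frac1{k!(2\pi i)^k}\oint\cdots\oint\prod_{m\ne n}(w_m-w_n)\prod_{m=1}^k\frac{e^{w_m}\,dw_m}{w_m^k(w_m+z)^k}\\
=\frac1{G(1+k)^2}\det\Big(\int_0^1x^{m+n}e^{-zx}\,dx\Big)_{0\le m,n<k}=\Phi_k(z).
\end{multline*}
In particular $\Phi_k(0)=g_k$.
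\end{proposition}
\begin{proof}
The first product is $(-1)^{k(k-1)/2}$ times the square of a Vandermonde determinant. We write one copy of the determinant in powers of $w+z$ and the other in powers of $w$. By Andr\'eief's identity, the left side is $(-1)^{k(k-1)/2}$ times the determinant with entries
$$\frac1{2\pi i}\oint\frac{e^w\,dw}{(w+z)^{m+1}w^{n+1}}=\int_0^1\frac{x^me^{-zx}}{m!}\,\frac{(1-x)^n}{n!}\,dx,\qquad0\le m,n<k.$$
Column operations replace $(1-x)^n$ by $(-x)^n$, which cancels the sign, and $\prod_{m<k}m!=G(1+k)$. This proves the first equality. The second is Andr\'eief's identity applied to the definition of $\Phi_k$. At $z=0$ we obtain Hilbert's determinant, whose value is $G(1+k)^4/G(1+2k)$.
\end{proof}

\end{document}
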